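\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amscd,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\tN}{\widetilde N}
\newcommand{\tM}{\widetilde M}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tB}{\widetilde B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Het}{H_{\text{\rm\'et}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\scshape #1:}}{\hfill$\boxtimes$\medskip}

\begin{document}

\centerline{\Large\bfseries The modularity of the Barth-Nieto quintic}
\centerline{\Large\bfseries and its double cover: a short proof}

\vskip 30pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
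\end{center}

\noindent{\bfseries Abstract.} {\footnotesize
Hulek, Spandaw, van Geemen and van Straten proved that the Calabi-Yau models $Y$ and $Z$ of the Barth-Nieto quintic and of its double cover are rigid, and that their $L$-function belongs to the newform of weight~4 and level~6. We deduce both results from one exact point count, done by hand over all finite fields of characteristic at least~5. The main observation is that the contribution of the double cover is a sixth moment of Sali\'e sums, and is therefore elementary. The proof needs no computer, no Faltings-Serre method, and no prior knowledge of the second cohomology or of the Euler numbers.}

\section{Introduction}

Let $N\subset\PP_5$ be the quintic threefold
$$
x_0+\cdots+x_5=\frac1{x_0}+\cdots+\frac1{x_5}=0,
$$
and let $\tN$ be its double cover $w^2=x_0\cdots x_5$. Barth and Nieto \cite{BN} found that $\tN$ is birational to the moduli space of abelian surfaces with a $(1,3)$-polarization and a level-2 structure. They constructed smooth Calabi-Yau models $Y$ of $N$ and $Z$ of $\tN$. The latter is a contraction of a double cover $\tY$ of $Y$, and both $Y$ and $\tY$ are defined over~$\QQ$.

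We give a short proof of the two main theorems of Hulek, Spandaw, van Geemen and van Straten \cite{HSGS}. The first is topological.

\bigskip

\noindent{\bfseries Theorem \ref{hodge}}
\emph{The threefolds $Y$ and $Z$ are rigid. Their non-zero Hodge numbers are $h^{0,0}=h^{3,0}=h^{0,3}=h^{3,3}=1$ and $h^{1,1}=h^{2,2}$, which is $50$ for $Y$ and $40$ for $Z$.}

\bigskip

The second concerns the newform
$$
f(z)=\bigl(\eta(z)\eta(2z)\eta(3z)\eta(6z)\bigr)^2=\sum_{n\ge1}a_ne^{2\pi inz},
$$
which spans $S_4(\Gamma_0(6))=S_4(\Gamma_1(6))$.

\bigskip

\noindent{\bfseries Theorem \ref{modular}}
\emph{The series $L(\Het^3(Y),s)$, $L(\Het^3(\tY),s)$ and $L(f,s)$ have the same Euler factor at every prime $p\ge5$.}

\bigskip

In \cite{HSGS} rigidity follows from the Euler numbers and a computer count over $\FF_{13}$, by the method of \cite{vGN}. This requires knowing the action of Frobenius on $\Het^2$ beforehand. That action is found by means of double covers of Cayley cubics, a Lefschetz theorem for nodal threefolds and several spectral sequences. Modularity is a separate step, based on the criterion of Faltings, Serre and Livn\'e and on computer counts for eight primes.

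We replace all of this by three short calculations over an arbitrary field $\FF_q$ of characteristic $p\ge5$. Let $U\subset N$ be the open set $x_0\cdots x_5\ne0$. A pencil of plane cubics gives $\#U(\FF_q)$ in terms of $f$. Sali\'e sums show that the number of points on the double cover of $U$ differs from this by $\pm10q(q-3)$. Finally, the boundary of both varieties can be read off from a single affine chart. The Betti numbers and the $L$-function are then visible in the total.

The deep results we use are the Weil conjectures and Deligne's construction of the Galois representations of cusp forms. Both are also used in \cite{HSGS}. From \cite{BN} we take the construction of $Y$ and $Z$ and their Calabi-Yau property. No result of \cite{HSGS} is assumed. As a by-product we confirm a formula for the trace of Frobenius on $\Het^2(\tY)$ which was left open there (Remark~\ref{h2}).

\begin{rmk}\upshape
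For $Y$ alone a route without a computer is known. By \cite[Theorem~5.1]{HSGS}, $Y$ is birational to the fibred square of Beauville's pencil \cite{Be} for $\Gamma_1(6)$. Such fibred squares were studied by Schoen \cite{Sch}, and Saito and Yui \cite{SY} applied Deligne's theorem to this one. Lemma~\ref{open} is a point counting form of their idea, which avoids resolving the fibred square and comparing birational models. For prime fields, its sum of squares appears in the work of Garcia and Todd \cite{GT} on Kloosterman sums. This route does not give the Hodge numbers of $Z$ (cf.\ \cite[Remark~5.4]{HSGS}), and the treatment of the double cover is what we believe to be new. The general modularity theorem for rigid Calabi-Yau threefolds \cite{GY} presupposes rigidity, rests on Serre's conjecture, and leaves the form to be identified.
\end{rmk}

\section{The models}\label{models}

We first recall the construction of \cite{BN}, as presented in \cite[\S2]{HSGS}. In the hyperplane $\sum x_i=0$ one blows up, in this order, the 15 points, the 20 lines and the 15 planes on which four, three and two coordinates vanish. Let $M$ be the strict transform of $N$, and let $\tM$ be the double cover of $M$ obtained from $w^2=x_0\cdots x_5$ by removing square factors. These threefolds have 10 and 20 nodes, and $Y$ and $\tY$ are small resolutions of them. We prefer the blow ups $B$ and $\tB$ of $M$ and $\tM$ in the nodes, which involve no choices. In the diagram
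\begin{equation}\label{diagram}
\begin{CD}
\tB @>{20}>> \tY @>{20}>> Z\\
@VVV @VVV\\
B @>{10}>> Y
\end{CD}
\end{equation}
each horizontal map contracts the indicated number of disjoint quadrics to lines, and is the blow up of its target along these lines. It therefore induces an isomorphism on $H^3$, and $b_2$ drops by the indicated number.

To obtain equations we use the toric variety $\Pi$ of the Weyl chambers of $A_5$ (see \cite{DL}; for toric models of this kind cf.\ \cite{HV,COKM}). It is the successive blow up of $\PP_5$ along the coordinate subspaces of dimension $0,1,2,3$. It is covered by the affine space with coordinates $u_1,\dots,u_5$, where
\begin{equation}\label{chart}
(x_0:\cdots:x_5)=(1:u_1:u_1u_2:\cdots:u_1u_2u_3u_4u_5),
\end{equation}
and by the translates of this chart under the symmetric group $S_6$. The hyperplane $\sum x_i=0$ misses the coordinate points and is transversal to all other torus orbits. So these blow ups restrict on it to those of Barth and Nieto, and $M$ is the closure of $U$ in $\Pi$. This defines $M$ and $\tM$ over $\ZZ[1/6]$.

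\begin{lem}\label{smooth}
{\upshape(a)} In the chart \eqref{chart} the equations of $M$ are
\begin{align*}
F&:=1+u_1+u_1u_2+u_1u_2u_3+u_1u_2u_3u_4+u_1u_2u_3u_4u_5=0,\\
G&:=1+u_5+u_4u_5+u_3u_4u_5+u_2u_3u_4u_5+u_1u_2u_3u_4u_5=0,
\end{align*}
and $\tM$ is given by $v^2=u_1u_3u_5$. Along the boundary $M\setminus U$ and its preimage, $M$ and $\tM$ are smooth over $\ZZ[1/6]$.

{\upshape(b)} Over a field of characteristic $\ne2,3$, the singular points of $U$ are the ten permutations of $(1:1:1:-1:-1:-1)$. They are nodes, and their projectivized tangent cones are isomorphic to $\PP_1\times\PP_1$ over that field.
\end{lem}

\begin{pf}
(a) On the torus, $F=G=0$ are the equations of $U$. They force $u_1$ and $u_5$ to be units. At a solution with $u_1\cdots u_5=0$ we have
$$
u_1\frac{\partial F}{\partial u_1}=u_5\frac{\partial G}{\partial u_5}=-1,\qquad
u_5\frac{\partial F}{\partial u_5}=u_1\frac{\partial G}{\partial u_1}=u_1\cdots u_5=0 .
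$$
Thus $\{F=G=0\}$ is smooth there, with \'etale coordinates $u_2,u_3,u_4$. In particular it is the closure of $U$. Removing squares from $x_0\cdots x_5=u_1^5u_2^4u_3^3u_4^2u_5$ leaves $u_1u_3u_5$. So the cover is branched only along the smooth divisor $u_3=0$, and it is smooth over the boundary.

(b) The gradients of $\sum x_i$ and $\sum 1/x_i$ are proportional exactly when all $x_i^2$ are equal. We can then scale so that $x_i=s_i=\pm1$, and $\sum s_i=0$ forces three signs of each kind. For $x_i=s_i+y_i$ we have $1/x_i=s_i-y_i+s_iy_i^2-\cdots$. Hence the tangent cone is defined by the form $\sum s_iy_i^2$ on $\{\sum y_i=0\}/\langle s\rangle=s^\perp/\langle s\rangle$. Since $s$ is an isotropic vector of a split form of rank~6, this is a split form of rank~4.
\end{pf}

The cover is \'etale over $U$. It follows that $B$ and $\tB$ are smooth and projective over $\ZZ[1/6]$.

\section{The Hodge numbers of $Y$ and $Z$}

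\begin{thm}\label{hodge}
The threefolds $Y$ and $Z$ are rigid. Their non-zero Hodge numbers are $h^{0,0}=h^{3,0}=h^{0,3}=h^{3,3}=1$ and $h^{1,1}=h^{2,2}$, which is $50$ for $Y$ and $40$ for $Z$.
\end{thm}

From here on $p\ge5$ is prime and $q=p^n$. We write $\chi$ for the quadratic character of $\FF_q$, with $\chi(0)=0$. Let $\alpha,\beta$ be the roots of $T^2-a_pT+p^3$, and put
$$
A_q:=\alpha^n+\beta^n,\qquad \eps:=\chi(-1)=\Bigl(\frac{-1}p\Bigr)^n .
$$
\'Etale cohomology is taken over $\overline\QQ$ with coefficients in $\QQ_\ell$, $\ell\ne p$, and $\Frob_p$ is the geometric Frobenius.

\subsection{Reduction to a point count}

Everything rests on the following formulae, which are proved in \S\S\ref{s:open}--\ref{s:boundary}.

\begin{pro}\label{count}
For every $q=p^n$ we have
\begin{align*}
\#B(\FF_q)&=1+60(q+q^2)+q^3-A_q,\\
\#\tB(\FF_q)&=1+(60+20\eps)(q+q^2)+q^3-A_q .
\end{align*}
\end{pro}

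\begin{cor}\label{eigen}
Counted with multiplicity, the eigenvalues of $\Frob_p$ are
\begin{itemize}
\item $\alpha$ and $\beta$ on each of $\Het^3(B)$ and $\Het^3(\tB)$;
\item $p$ {\upshape(60 times)} on $\Het^2(B)$;
\item $p$ {\upshape(60 times)} and $(\frac{-1}p)p$ {\upshape(20 times)} on $\Het^2(\tB)$.
\end{itemize}
\end{cor}

\begin{pf}
Both varieties have good reduction at $p$. So their cohomology is unramified at $p$, and the number of points over $\FF_{p^n}$ is $\sum_j(-1)^j\sum_\lambda\lambda^n$, where $\lambda$ runs through the eigenvalues on $\Het^j$. By \cite{De2} these have absolute value $p^{j/2}$, so there is no cancellation between different degrees. Also $|\alpha|=|\beta|=p^{3/2}$ by \cite{De1,De2}. The sequences $(\lambda^n)_{n\ge1}$ for distinct $\lambda\neq0$ are linearly independent, so we may compare with Proposition~\ref{count} term by term.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{hodge}]
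The corollary and \eqref{diagram} give
$$
b_3(Y)=b_3(Z)=2,\qquad b_2(Y)=60-10=50,\qquad b_2(Z)=80-20-20=40 .
$$
A Calabi-Yau threefold has $h^{3,0}=1$ and $h^{1,0}=h^{2,0}=0$. Hence $h^{2,1}=0$ and $h^{1,1}=b_2$. The symmetries of the Hodge diamond give the rest.
\end{pf}

\subsection{Counting points on $U$}\label{s:open}

We need two classical facts about modular curves. The first is Tate's normal form (see \cite[Table~3]{Ku}). Over $\ZZ[1/6]$ the curve $X_1(6)$ is the projective $c$-line, and the universal elliptic curve with a point of order~6 is
$$
E_c\colon\ y^2+(1-c)xy-by=x^3-bx^2,\qquad b=c+c^2,
$$
with discriminant $c^6(c+1)^3(9c+1)$. The four cusps $c=0,-1,-1/9,\infty$ are rational.

The second is Deligne's theorem \cite{De1}, valid for general weight and level, that the eigenvalues of Frobenius on parabolic cohomology are the roots of the Hecke polynomials. In our case it says that the eigenvalues of $\Frob_p$ on $\Het^1(X_1(6),j_*\mathrm{Sym}^2\mathcal H)$ are $\alpha$ and $\beta$. Here $\mathcal H$ is the local system of the groups $\Het^1(E_c)$, and $j$ is the inclusion of the complement of the cusps. By Grothendieck's trace formula this reads
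\begin{equation}\label{deligne}
4+\sum_{c\in\FF_q\setminus\{0,-1,-1/9\}}\Bigl(\bigl(q+1-\#E_c(\FF_q)\bigr)^2-q\Bigr)=-A_q ,
\end{equation}
each cusp contributing $(\pm1)^2=1$. (See \cite[Theorem~2.1]{BV} and its proof for the general formula in this form.)

\begin{lem}\label{open}
We have $\#U(\FF_q)=q^3-19-A_q$.
\end{lem}

\begin{pf}
Let $r(s,s')$ be the number of triples in $(\FF_q^*)^3$ with sum $s$ and sum of inverses $s'$. Then $r(\lambda s,\lambda^{-1}s')=r(s,s')=r(s',s)$ for $\lambda\ne0$. Splitting the six coordinates into two triples gives
$$
(q-1)\,\#U(\FF_q)=\sum_{s,s'}r(s,s')\,r(-s,-s')=\sum_{s,s'}r(s,s')^2 .
$$
Put $n_t=r(1,t)$, and let $m\in\{0,2\}$ be the number of primitive cube roots of unity in $\FF_q$. The line $x_0+x_1+x_2=0$ in $\PP_2$ has $q-2$ points with non-zero coordinates, and $\sum1/x_i$ vanishes at $m$ of them. So $r(0,0)=(q-1)m$ and $n_0=r(0,1)=q-2-m$. Using $m^2=2m$ we obtain
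\begin{equation}\label{squares}
\#U(\FF_q)=\sum_{t\ne0}n_t^2+2n_0^2+(q-1)m^2
=\sum_{t\ne0}n_t^2+2(q-2)^2-2m(q-5).
\end{equation}
There are $q^2-3q+3$ triples with sum~1, whence $\sum_{t\ne0}n_t=q^2-4q+5+m$.

For $t\ne0$ consider the plane cubic
$$
C_t\colon\ (x_0+x_1+x_2)(x_0x_1+x_1x_2+x_2x_0)-t\,x_0x_1x_2=0 .
$$
It has six points on the coordinate triangle and $n_t$ points off it. Thus $n_t=q-5-\tau_t$, where $\tau_t:=q+1-\#C_t(\FF_q)$. The curve $C_1$ is the triangle $(x_0+x_1)(x_1+x_2)(x_2+x_0)=0$, so $\tau_1=1-2q$. For $t\ne0,1$ put $c=-1/t$. The projective transformation
$$
(x_0:x_1:x_2)=(-cx:cx-y:x+y-b)
$$
has determinant $-bc\ne0$ and turns the equation of $C_t$ into
$$
-b\bigl[x(x-b)(x-c)+(cx-y)(x+y-b)\bigr]=b\bigl[y^2+(1-c)xy-by-x^3+bx^2\bigr]=0 .
$$
Hence $C_t\cong E_{-1/t}$. The discriminant has a simple zero at $c=-1/9$, so $C_9$ is an irreducible nodal cubic and $\tau_9=\pm1$. The other $q-3$ values of $t$ are covered by \eqref{deligne}. Therefore
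$$
\sum_{t\ne0}\tau_t^2=(2q-1)^2+1+q(q-3)-4-A_q=5q^2-7q-2-A_q .
$$
Summing the identity $n_t^2=\tau_t^2+(q-5)(2n_t-q+5)$ gives
$$
\sum_{t\ne0}n_t^2=5q^2-7q-2-A_q+(q-5)(q^2-2q+5+2m).
$$
When we insert this in \eqref{squares}, the terms in $m$ cancel and $q^3-19-A_q$ remains.
\end{pf}

\subsection{Counting points on the double cover of $U$}

For $P\in M(\FF_q)$ let $1+\kappa(P)$ be the number of points of $\tM(\FF_q)$ over $P$. Thus $\kappa=\chi(x_0\cdots x_5)$ on $U$, and $\kappa=\chi(u_1u_3u_5)$ in the chart \eqref{chart}. Fix a non-trivial additive character $\psi$ of $\FF_q$. The Gauss sum $g=\sum_x\chi(x)\psi(x)$ satisfies $g^2=\eps q$, and
$$
\sum_x\chi(x)\psi(ax)=\sum_y\psi(ay^2)=\chi(a)g\qquad(a\ne0).
$$

\begin{lem}\label{cover}
We have $\sum_{P\in U(\FF_q)}\kappa(P)=10\eps\, q(q-3)$.
\end{lem}

\begin{pf}
Consider the Sali\'e sums $S(a,b)=\sum_{x\ne0}\chi(x)\psi(ax+b/x)$ for $a,b\in\FF_q$. Detecting the two equations of $U$ by additive characters, we get
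\begin{equation}\label{moment}
q^2(q-1)\sum_{P\in U(\FF_q)}\kappa(P)=\sum_{a,b}S(a,b)^6 .
\end{equation}
Clearly $S(0,0)=0$, and for $a\ne0$ we have $S(a,0)=S(0,a)=\chi(a)g$ and $S(a,b)=\chi(a)S(1,ab)$. If $d$ is not a square, the substitution $x\mapsto d/x$ shows that $S(1,d)=0$. For squares there is Sali\'e's formula \cite{Sa}
$$
S(1,y^2)=g\bigl(\psi(2y)+\psi(-2y)\bigr)\qquad(y\ne0).
$$
We recall its well-known proof. Completing the square in $y$ gives
$$
\sum_yS(1,y^2)\psi(-2yz)=g\sum_{x\ne0}\psi\bigl((1-z^2)x\bigr).
$$
This equals $g(q-1)$ for $z=\pm1$ and $-g$ otherwise, and Fourier inversion yields the formula.

Since $p\ge5$, only the middle binomial term survives in $\sum_{y\in\FF_q}(\psi(2y)+\psi(-2y))^6$. This sum is therefore $20q$, of which $y=0$ accounts for $64$. So the right-hand side of \eqref{moment} is
$$
(q-1)\,g^6\Bigl(2+\frac{20q-64}2\Bigr)=10\eps\,q^3(q-1)(q-3),
$$
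as required.
\end{pf}

\subsection{Counting points on the boundary}\label{s:boundary}

\begin{lem}\label{boundary}
The boundary $M\setminus U$ has $50q^2+40q+20$ points over $\FF_q$, and the sum of $\kappa$ over these points is $30\eps q$.
\end{lem}

\begin{pf}
The torus orbits of $\Pi$ correspond to the ordered partitions of $\{0,\dots,5\}$. In the chart \eqref{chart}, consider the orbit on which exactly the $u_i$ with $i\in I$ vanish. Its partition is obtained by cutting the sequence $0,\dots,5$ in front of each $i\in I$. The number of its $S_6$-translates is the multinomial coefficient of the block sizes. As $u_1$ and $u_5$ are units on $M$, only the non-empty sets $I\subset\{2,3,4\}$ occur in the boundary. The symmetry $u_i\leftrightarrow u_{6-i}$ exchanges $F$ and $G$ and preserves $\kappa$, so we list each $I$ together with its mirror image.
$$
\begin{array}{c|c|l|c|c}
I&\text{orbits}&\text{equations }F=G=0&\text{points}&\sum\kappa\\ \hline
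\{2\},\{4\}&15+15&1+u_1=1+u_5+u_4u_5+u_3u_4u_5=0&q^2-3q+3&\eps q\\
\{3\}&20&1+u_1+u_1u_2=1+u_5+u_4u_5=0&(q-2)^2&0\\
\{2,3\},\{3,4\}&60+60&1+u_1=1+u_5+u_4u_5=0&q-2&0\\
\{2,4\}&90&1+u_1=1+u_5=0&q-1&0\\
\{2,3,4\}&180&1+u_1=1+u_5=0&1&0
\end{array}
$$
If $3\in I$ then $\kappa=0$. For $I=\{2,4\}$ we have $\kappa=\chi(u_3)$, which sums to zero. For $I=\{2\}$ put $(y_0:y_1:y_2:y_3)=(1:u_5:u_4u_5:u_3u_4u_5)$. The stratum is the plane $\sum y_i=0$ minus the four lines $y_i=0$, and $\kappa=\eps\chi(y_0y_1y_2y_3)$. As in \eqref{moment}, the sum of $\kappa$ over it is
$$
\frac{\eps}{q(q-1)}\sum_{a\ne0}\bigl(\chi(a)g\bigr)^4=\eps q .
$$
Adding up the rows with their multiplicities proves the lemma.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{count}]
By Lemma~\ref{smooth}(b), blowing up a rational node adds $(q+1)^2-1=q^2+2q$ points. The ten nodes of $M$ are rational. At each of them $x_0\cdots x_5=-1$, so $\tM$ has $10(1+\eps)$ rational nodes. Lemmas \ref{open}, \ref{cover} and~\ref{boundary} now give
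\begin{align*}
\#B(\FF_q)&=(q^3-19-A_q)+(50q^2+40q+20)+10(q^2+2q),\\
\#\tB(\FF_q)-\#B(\FF_q)&=10\eps q(q-3)+30\eps q+10\eps(q^2+2q)=20\eps(q+q^2).
\end{align*}
These are the asserted formulae.
\end{pf}

\begin{rmk}\upshape
As a check, take $q=13$, where $a_{13}=38$. Lemmas \ref{open} and~\ref{cover} give $2140$ points on $U$ and $3440$ on its double cover. These are the numbers found by computer in \cite{HSGS}.
\end{rmk}

\section{The $L$-function}

\begin{thm}\label{modular}
The series $L(\Het^3(Y),s)$, $L(\Het^3(\tY),s)$ and $L(f,s)$ have the same Euler factor at every prime $p\ge5$.
\end{thm}

\begin{pf}
The maps $B\to Y$ and $\tB\to\tY$ are defined over $\QQ$, so they induce isomorphisms of Galois modules on $\Het^3$. These modules are unramified at $p$. By Corollary~\ref{eigen} the Euler factor of each is
$$
\frac1{(1-\alpha p^{-s})(1-\beta p^{-s})}=\frac1{1-a_pp^{-s}+p^{3-2s}},
$$
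which is that of $f$.
\end{pf}

\begin{rmk}\label{h2}\upshape
The space $\Het^2(\tB)$ is the direct sum of $\Het^2(\tY)$ and the span of the 20 exceptional quadrics, which form ten pairs conjugate over $\QQ(\sqrt{-1})$. By Corollary~\ref{eigen}, the trace of $\Frob_p$ on $\Het^2(\tY)$ is therefore $\bigl(50+10(\frac{-1}p)\bigr)p$. In particular it is $40p$ for every prime $p\equiv3\bmod4$, $p\neq3$. In \cite[Remark~4.3]{HSGS} this was verified for $p\le59$ and expected in general.
\end{rmk}

\section{The relatives}

For completeness we recall the two birational equivalences over $\QQ$ found in \cite[\S5]{HSGS}. Divide the six coordinates into two groups $I$ and $J$. On $U$ we have
$$
\Bigl(\sum_{i\in I}x_i\Bigr)\Bigl(\sum_{i\in I}\frac1{x_i}\Bigr)=\Bigl(\sum_{j\in J}x_j\Bigr)\Bigl(\sum_{j\in J}\frac1{x_j}\Bigr).
$$
Conversely, suppose that two projective points $(x_i)_{i\in I}$ and $(x_j)_{j\in J}$ satisfy this equation with both sides non-zero. Exactly one relative scaling makes the total sum vanish, and it gives a point of $U$. So the equation defines a birational model of $N$.

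For the division $3+3$ this model is the fibred square of the pencil $C_t$, that is, of the universal elliptic curve over $X_1(6)$. For the division $2+4$ put $(x_0:x_1)=(t:1)$ and $(x_2:\cdots:x_5)=(1:x:xy:xyz)$. The model is then Verrill's threefold
$$
(1+x+xy+xyz)(1+z+yz+xyz)=\frac{(t+1)^2}t\,xyz .
$$

\end{document}
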